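# Quantum limits of multi-directional higher-order amplitude squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The deepest $N$th-order amplitude squeezing that any state can show along $K$ equally spaced directions is investigated. In the lowest allowed order, $N=2K$, the best noise reduction is exponentially small in $K$. Appreciable squeezing sets in at $N\sim K^2$, where the optimal noise ratio approaches $\prod_{l\ge1}(1-e^{-2lK^2/N})$ for large $K$. For $K=2$ the minimum uncertainty product is bounded from both sides in every even order $N\ge4$, and its exact large-$N$ form is derived.

PACS numbers: 42.50.Dv

## 1. Introduction

Let $X_\varphi=(ae^{-i\varphi}+a^+e^{i\varphi})/\sqrt2$ with $[a,a^+]=1$, and let $N=2n$ be even. Following Hong and Mandel [1], a state is squeezed to order $N$ along $\varphi$ when $\langle(\Delta X_\varphi)^N\rangle$ lies below the coherent-state value
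$$R_N=(N-1)!!/2^n=\Gamma(n+\tfrac12)/\sqrt\pi .$$
Lynch [2] found that two quadratures can be squeezed together in fourth order. Nguyen Ba An [3] constructed fan-states which, for even $K$, are squeezed along $K$ directions spaced by $\pi/K$, starting from order $2K$. Formulas for fan-states with an arbitrary nonlinear function $f$ followed in [4].

These works tell when squeezing appears in one family of states. How deep it can be in any state is measured by
$$\mu_K(N)=\inf\ \max_{0\le j<K}\frac{\langle(\Delta X_{\pi j/K})^N\rangle}{R_N},\qquad K\ge2, \tag{1}$$
where the infimum runs over all pure and mixed states.

Variances along regularly spaced directions were treated in [5]. For $K=2$ a dilation equalizes the two moments, so the minimum uncertainty product is
$$\Pi_N=\inf\langle(\Delta X_0)^N\rangle\langle(\Delta X_{\pi/2})^N\rangle=[\mu_2(N)R_N]^2 .$$
This product has been computed numerically in low orders [6], for example $\Pi_4=0.4878$, and bounded below by entropic methods [7]. A recent review [8] notes that good analytical bounds for $N>2$ are still missing.

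In this work we determine the behavior of $\mu_K(N)$ in the lowest order, then for two directions, and finally for arbitrary $K$ and $N$. The results are Eqs. (6), (8), (9) and (14). Below, $(x)_i=x(x+1)\cdots(x+i-1)$, and the constants $C$, $c$ and those in $O(\cdot)$ are absolute.

## 2. Rotation-symmetric states

Consider
$$H=\frac1K\sum_{j=0}^{K-1}X_{\pi j/K}^N .$$
For $K\ge2$ its symbol is a homogeneous polynomial that is positive away from the origin. Such an operator is essentially self-adjoint on Schwartz functions and has discrete spectrum [9]. Its lowest eigenvalue is therefore the infimum of $\langle H\rangle$ over finite superpositions of Fock states.

Displacing a state to zero mean shows that $\mu_K(N)R_N$ is at least this eigenvalue. Conversely, $H$ commutes with the rotation by $\pi/K$, so it preserves each *sector* of fixed photon number modulo $2K$. A state in one sector has zero mean and equal moments along all $K$ directions. Hence $\mu_K(N)$ is the infimum of $\langle X_0^N\rangle/R_N$ over finite superpositions lying in one sector.

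Put $\sigma=1/2$ for even states and $\sigma=3/2$ for odd states. A sector state has the wave function
$$\psi(x)=x^{\sigma-1/2}e^{-x^2/2}\sum_k(-1)^kb_kL_k^{(\sigma-1)}(x^2),$$
with $b_k$ supported on one residue class modulo $K$. Apply the Laguerre identity $L_k^{(\alpha)}=L_k^{(\alpha+1)}-L_{k-1}^{(\alpha+1)}$ $n$ times and use orthogonality. This gives
$$\frac{\langle X_0^N\rangle}{R_N}=\chi_\sigma\frac{\mathcal E}{\mathcal N},\qquad
\mathcal E=\sum_{i\ge0}\frac{(n+\sigma)_i}{i!}|d_i|^2,\qquad
\mathcal N=\sum_{k\ge0}\frac{(\sigma)_k}{k!}|b_k|^2, \tag{2}$$
where $\chi_{1/2}=1$, $\chi_{3/2}=2n+1$ and
$$d_i=\sum_k\binom n{k-i}b_k . \tag{3}$$

Any choice of $b_k$ bounds $\mu_K(N)$ from above. For lower bounds, let $n\ge2$ and define
$$\|A\|^2=\frac{n-1}\pi\int_{|z|<1}|A(z)|^2(1-|z|^2)^{n-2}d^2z .$$
For analytic $A=\sum A_iz^i$ this equals $\sum|A_i|^2\,i!/(n)_i$. Call an analytic $A$ *admissible* if $(1+z)^nA(z)$ has constant term $1$ and contains none of the powers $z^K,z^{2K},\dots$. For admissible $A$, every sector state obeys
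$$\frac{\langle X_0^N\rangle}{R_N}\ge\frac{\chi_\sigma(n-1)}{(n+\sigma-1)\|A\|^2}. \tag{4}$$

To prove this, note that (3) and admissibility give $b_k=\sum_iA_id_{k+i}$ for each $k$ in the residue class. By the Cauchy–Schwarz inequality,
$$|b_k|^2\le\mathcal E\,\frac{n+\sigma-1}\pi\int_{|z|<1}|z|^{2k}|A|^2(1-|z|^2)^{n+\sigma-2}d^2z .$$
This holds trivially for the other $k$. Summing with $\sum_k(\sigma)_k|z|^{2k}/k!=(1-|z|^2)^{-\sigma}$ yields (4). In particular,
$$\mu_K(N)\ge\frac{n-1}{n-1/2}\,\|A\|^{-2}. \tag{5}$$

All trial states below are real superpositions of the Fock states $|2Km\rangle$. For even $K$, fan-states consist of the same Fock states [3,4], with real coefficients that can be tuned freely through $f$. Our upper bounds are therefore approached by nonlinear fan-states.

## 3. Optimal multi-directional higher-order amplitude squeezing

### 3.1. The lowest order

The threshold $N=2K$ of [3] extends easily to all states and to odd $K$. For $N<2K$ the operator $H$ is diagonal in the Fock basis, and normal ordering gives
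$$\langle m|H|m\rangle=R_N\sum_j2^j\binom nj\binom mj\ge R_N .$$
Thus $\mu_K(N)=1$. For $N\ge2K$, the even state with $b_0=1$ and $b_K=-\beta$ has $\mathcal E=1-2\beta\binom nK+O(\beta^2)$ as $\beta\to0$ at fixed $n$. Hence $\mu_K(N)<1$.

For the depth at threshold we obtain
$$\frac1{B_K+1+(K+\frac12)_K/K!}\le1-\mu_K(2K)\le\frac1{B_K},\qquad
B_K=\sum_{i=1}^{K-1}\frac{(K+\frac12)_i}{i!}\binom Ki^2 . \tag{6}$$

Let $n=K$ and let $B'$ be the denominator on the left. The state just used has $\mathcal E=1-2\beta+B'\beta^2$ and $\mathcal N\ge1$. The choice $\beta=1/B'$ proves the left inequality. For the right one there are three kinds of sector.

* In odd sectors, $A=1-z/K$ is admissible, and (4) gives a ratio of at least $2(K-1)/(1+K^{-3})>1$.
* In even sectors without the vacuum, $d_{k-1}=Kb_k$ for each $k$ in the class. Hence $\mathcal E\ge K^2\sum|b_k|^2\ge\mathcal N$.
* In the vacuum sector, $d_0=b_0+b_K$ and $d_{(m-1)K+i}=\binom Kib_{mK}$ for $0<i<K$. The weights in $\mathcal E$ increase with the index, so
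$$\mathcal E\ge|b_0+b_K|^2+B_K\sum_{m\ge1}|b_{mK}|^2\ge(1-B_K^{-1})\sum_k|b_k|^2\ge(1-B_K^{-1})\mathcal N .$$

This proves (6). For the case $K=4$, $N=8$ studied in [3], $B_4=946.5$, and the best possible noise reduction lies between $1/998$ and $1/946$.

By Stirling's formula, the largest term of $B_K$ has $i/K\to x$ with $(1+x)(1-x)^2=x^3$, that is, $x=(\sqrt5-1)/2$. Its $K$th root tends to $(1+x)/(1-x)^2$. Since $(K+\frac12)_K/K!\le4^K$, it follows that
$$1-\mu_K(2K)\sim B_K^{-1},\qquad B_K^{1/K}\to\Big(\frac{1+\sqrt5}2\Big)^5\approx11.09 . \tag{7}$$

### 3.2. Two directions

Let $\mathbb E$ denote the average over real $\tau$ with density $\frac12\operatorname{sech}(\pi\tau/2)$. Put
$$W_\alpha(y)=2^\alpha\Big|\Gamma\Big(\frac{\sigma+\alpha+iy}2\Big)\Big|^2,\qquad
J_\sigma(y)=W_0(y)\,e^{-\mathbb E\ln W_n(y+n\tau)} .$$
For every even $N\ge4$ we obtain
$$\frac{2N}{\int J_{1/2}(y)\,dy}\le\sqrt{\Pi_N}\le\frac{2N}{\int J_{1/2}(y)\operatorname{sech}^2\!\big(\frac{\pi y}{2N}\big)\,dy}, \tag{8}$$
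with integrals over the real line. The ratio of the two bounds is $1+O(N^{-2})$. Moreover,
$$\mu_2(N)=\sqrt N\,\rho^{N/2}\,[1+O(1/N)],\qquad\rho=\frac{2^{7/3}e}{A_G^{12}}\approx0.6923, \tag{9}$$
where $A_G=e^{1/12-\zeta'(-1)}$ is the Glaisher–Kinkelin constant.

The derivation combines the Mellin transform with the Poisson kernel of a strip. That combination was used for the sign uncertainty principle in [10] and for an $L^2$–$L^1$ inequality in [11], in both cases with the dimension as the large parameter.

*Mellin form.* For $\psi$ of definite parity, define $G$ by
$$\int_0^\infty\psi(x)x^{w-1/2}dx=2^{w/2}\,\Gamma\Big(\frac{\sigma+w}2\Big)G(w). \tag{10}$$
The function $\lambda^{\sigma/2}x^{\sigma-1/2}e^{-\lambda x^2/2}$ has $G=2^{\sigma/2-1}\lambda^{-w/2}$. Up to a fixed phase, the Fourier transform replaces $\lambda$ by $1/\lambda$.

Differentiate repeatedly in $\ln\lambda$ at $\lambda=1$. This shows that finite Fock superpositions have polynomial $G$, and that the Fourier transform acts as $G(w)\to G(-w)$ up to that phase (cf. [12]). By density, the latter rule holds on the imaginary axis for all square-integrable $\psi$. Plancherel's theorem gives
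$$\langle H\rangle=\frac{\frac12\int W_n(y)\big(|G(n+iy)|^2+|G(-n+iy)|^2\big)dy}{\int W_0(y)|G(iy)|^2dy}. \tag{11}$$

Let $V$ be the Poisson integral, in the strip $|\mathrm{Re}\,w|<n$, of the boundary values $\ln W_n(y)$ on both edges. On the central line, $V(iy)=\mathbb E\ln W_n(y+n\tau)$. Let $\Omega$ be analytic with $|\Omega|^2=e^V$. It is even and has no zeros. Since $\ln W_n$ has bounded derivative, $V(\alpha+iy)-\ln W_n(y)$ is bounded in the strip for fixed $n$.

*Lower bound.* For polynomial $G$, the function $G\Omega$ decays exponentially in the strip. It can therefore be written as $\int e^{wu}\gamma(u)du$, and the numerator of (11) equals $2\pi\int\cosh(2nu)|\gamma|^2du$. Because $\int\operatorname{sech}(2nu)du=\pi/(2n)$, the Cauchy–Schwarz inequality bounds $|G(iy)\Omega(iy)|^2$ by the numerator divided by $4n$. Thus
$$\langle H\rangle\ge4n\Big/\int J_\sigma\,dy .$$

To compare the two parities, consider
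$$S(\alpha,y)=\ln\left|\frac{\Gamma(\frac34+\frac{|\alpha|+iy}2)}{\Gamma(\frac14+\frac{|\alpha|+iy}2)}\right|^2 .$$
It grows logarithmically and is harmonic for $\alpha\ne0$. By the reflection formula, $\partial_\alpha S$ jumps by $2\pi/\cosh\pi y>0$ at $\alpha=0$. So $S$ is subharmonic, and $S(0,y)\le\mathbb E\,S(n,y+n\tau)$. This says that $J_{3/2}\le J_{1/2}$, which proves the left side of (8).

*Upper bound.* For the rest of this subsection take $\sigma=1/2$. Choose
$$G(w)=\frac1{\Omega(w)\cos(\pi w/4n)} .$$
The right side of (10) is then analytic and decays exponentially for $0\le\mathrm{Re}\,w\le n$. It defines an even state with finite $N$th moment. Since $G$ is even, this state is its own Fourier transform, and (11) applies. The numerator is $\int2\operatorname{sech}(\pi y/2n)\,dy=4n$, which gives the right side of (8).

*Large orders.* Write $v(y)=V(0)-V(iy)$ and
$$\theta(y)=-\frac d{dy}\ln W_n(y)=\sum_{k\ge0}\frac{2y}{(n+\frac12+2k)^2+y^2}.$$
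The function $v$ is even, with $v'(y)=\mathbb E\,\theta(y+n\tau)$. From $|\theta'|\le C/n$ we get $|v(y)|\le Cy^2/n$.

For $n\ge10$ and $y\ge0$, comparison with an integral gives $0\le\theta(y)\le\arctan(y/8)$. Since $\theta$ is odd, treating $\tau<0$ and $\tau>0$ separately yields
$$v'(y)\le\frac\pi4+\frac12\arctan\frac y8\le\frac\pi2-\frac4{8+y}.$$
Together with $W_0(y)\le Ce^{-\pi|y|/2}$, this gives $W_0\max(1,e^v)\le C(1+|y|)^{-4}$. Using $\int W_0\,dy=(2\pi)^{3/2}$, we find
$$\int J_{1/2}\,dy=(2\pi)^{3/2}e^{-V(0)}[1+O(1/n)]. \tag{12}$$
The same majorant, with $1-\operatorname{sech}^2x\le x^2$, shows that the two bounds in (8) have ratio $1+O(N^{-2})$.

It remains to evaluate $V(0)$. Uniformly in $\tau$, Stirling's formula gives
$$\ln W_n(n\tau)=n\ln\frac ne+n\,\mathrm{Re}[(1+i\tau)\ln(1+i\tau)]-\frac12\ln\frac{n|1+i\tau|}2+\ln2\pi+O(1/n).$$
From $\mathbb E\,e^{-iu\tau}=\operatorname{sech}u$ we have
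$$\mathbb E(1+i\tau)^{-s}=\frac1{\Gamma(s)}\int_0^\infty u^{s-1}e^{-u}\operatorname{sech}u\,du=2^{1-s}(1-2^{1-s})\zeta(s)$$
for $\mathrm{Re}\,s>1$. The two outer expressions are entire in $s$. Differentiating them at $s=0$ and $s=-1$ gives
$$\mathbb E\ln(1+i\tau)=\ln\frac4\pi,\qquad
\mathbb E[(1+i\tau)\ln(1+i\tau)]=1+\tfrac73\ln2-12\ln A_G=\ln\rho .$$
Therefore $e^{V(0)}=2\pi\sqrt{\pi/(2n)}\,(n\rho/e)^n[1+O(1/n)]$. Equations (8) and (12) now give
$$\Pi_N=2N\Big(\frac{2^{4/3}N}{A_G^{12}}\Big)^N[1+O(1/N)]. \tag{13}$$
Since $R_N=\sqrt2\,(n/e)^n[1+O(1/n)]$, this is equivalent to (9).

### 3.3. An arbitrary number of directions

Let $\Phi(q)=\prod_{l\ge1}(1-q^l)$ be Euler's function. For all $K\ge2$ and all even $N\ge2K$ we obtain
$$\boxed{\ \Big|\ln\mu_K(N)-\ln\Phi\big(e^{-2K^2/N}\big)\Big|\le C\big(K^{-1/3}+N^{-1/6}\big)\Big(1+\frac N{K^2}\Big).\ } \tag{14}$$
The proof builds both a trial state and an admissible function from one finite product.

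*Preliminaries.* For $t>0$ put $q_t=e^{-K^2/t}$. From $-\ln\Phi(e^{-x})=\sum_{l\ge1}[l(e^{lx}-1)]^{-1}$ we get
$$0\le-\ln\Phi(q_t)\le\frac{\pi^2t}{6K^2},\qquad\Big|\frac d{dt}\ln\Phi(q_t)\Big|\le\frac{\pi^2}{6K^2}. \tag{15}$$

Let $\delta=C_0(K^{-1/3}+n^{-1/6})$, with an absolute constant $C_0\ge1$ fixed below. Suppose first that $\delta$ exceeds a small absolute constant. Then $K$ or $n$ is bounded, so $n\le C(1+n/K^2)$. Two of the $K$ directions make an angle $\beta$ with $\sin\beta\ge\sqrt3/2$. Rescaling these two components to a canonical pair and using Sec. 3.2 gives
$$1\ge\mu_K(N)\ge(\sin\beta)^n\mu_2(N)\ge e^{-Cn}.$$
With (15), this proves (14) in that case. We may thus assume that $\delta$ is small, and hence that $K$ and $n$ are large.

For an integer $M\ge0$ define
$$\sum_{m=0}^Mu_mz^m=\prod_{l=1}^M(1-q_t^lz),\qquad\Phi_M=\prod_{l=1}^M(1-q_t^l),$$
$$U_j=\sum_mu_m(Km)^j,\qquad g_j=\sqrt{j!\,t^j}.$$
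The entire function
$$F(k)=\Phi_M^{-1}\sum_mu_me^{Kmk/t}=\sum_jF_jk^j$$
satisfies $F(0)=1$ and vanishes at $K,2K,\dots,MK$. Consequently
$$\sum_j\frac{U_j^2}{g_j^2}=\sum_{m,l}u_mu_le^{K^2ml/t}=\Phi_M,\qquad\sum_jF_j^2g_j^2=\Phi_M^{-1}. \tag{16}$$
This is a form of the classical Rogers–Szegő orthogonality [13].

*Upper bound.* Take
$$t=ne^{-2\delta},\qquad\eta=\frac{\ln K}K,\qquad L=\eta n,\qquad M=\lfloor L/K\rfloor,\qquad\varepsilon=\sqrt{\Phi_M}.$$
The trial state is the even state with
$$b_{Km}=u_m\Big/\binom n{Km},\qquad0\le m\le M. \tag{17}$$
It has $\mathcal N\ge1$, and $d_i=0$ for $i>L$.

We first show that
$$|U_{j+s}|\le\varepsilon g_j(3L)^s\qquad(j,s\ge0). \tag{18}$$
It suffices to prove $|U_j|\le\varepsilon\gamma_j$, where $\gamma_j=\prod_{l=1}^j\min(\sqrt{lt},3L)$. For $j\le j_*=9L^2/t$ this follows from (16). For $j>j_*$, the inequality $j_*^m/m!\le e^{j_*}$ gives
$$\gamma_j\ge(3L)^je^{-j_*/2}\ge L^je^{j/2}.$$
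Also $|U_j|\le2^ML^j$, while (15) gives $2^M/\varepsilon\le e^{n(1+\ln K)/K^2}\le e^{j_*/2}$. This proves (18).

By (3),
$$(n+1)_i\,d_i=\sum_mu_m\phi_i(Km),\qquad\phi_i(k)=\frac{k(k-1)\cdots(k-i+1)}{\prod_{l=1}^i\big(1-\frac k{n+l}\big)}.$$
The Taylor coefficients of $\phi_i(k)-k^i$ are bounded in modulus by those of
$$(1-k/n)^{-i}\sum_{l=0}^i\frac{(i^2/2)^l}{l!}k^{i-l}-k^i .$$
Using (18) and $g_{i-l}\le g_i\,[e/(it)]^{l/2}$, we obtain
$$|(n+1)_id_i-U_i|\le\varepsilon g_i(e^{\kappa_i}-1),\qquad\kappa_i=i^{3/2}n^{-1/2}+4\eta i .$$
For $i\le L$ we have $\kappa_i\le(\sqrt\eta+4\eta)i\le\delta i/2$.

Now $(n+\frac12)_i/(n+1)_i^2\le n^{-i}$ and $g_i^2=i!\,n^ie^{-2\delta i}$. Minkowski's inequality and (16) therefore give
$$\frac{\sqrt{\mathcal E}}\varepsilon\le1+\Big(\sum_i\kappa_i^2e^{-\delta i}\Big)^{1/2}\le1+C\delta^{-2}n^{-1/2}+C\eta\delta^{-3/2}\le1+C\delta .$$
Finally, $q_t^{M+1}\le1/K$, so
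$$\ln\frac{\Phi_M}{\Phi(q_t)}=\sum_{l\ge1}\frac{q_t^{l(M+1)}}{l(1-q_t^l)}\le\frac2K\Big(1+\frac n{K^2}\Big).$$
With (2) and (15), these estimates yield
$$\ln\mu_K(N)\le\ln\Phi(q_n)+C\delta(1+n/K^2). \tag{19}$$

*Lower bound.* Now take
$$t=ne^{2\delta},\qquad M=\lfloor n/K\rfloor,\qquad Q=\Phi(q_t)^{-1/2}.$$
By (16), $\sum F_j^2g_j^2\le Q^2$, and hence $|F(k)|\le Qe^{|k|^2/2t}$.

Any polynomial $P(k)=\sum P_jk^j$ with $P(0)=1$ and zeros at $K,\dots,MK$ gives an admissible function
$$A(z)=(1+z)^{-n}\sum_{k=0}^n\binom nkP(k)z^k=\sum_jP_jT_j(z), \tag{20}$$
where $T_j=(1+z)^{-n}(z\partial_z)^j(1+z)^n$. We shall estimate $T_j$ and then choose $P$ close to $F$.

Put $x_j=j^{3/2}/\sqrt n$. We claim that, for an absolute constant $C_1\ge1$,
$$\|T_j-(nz)^j\|\le C_1x_je^{C_1x_j}\sqrt{j!\,n^j}\qquad(j\le n/50). \tag{21}$$
In terms of Stirling numbers of the second kind,
$$T_j=\sum_i\left\{{j\atop i}\right\}\frac{n!}{(n-i)!}\Big(\frac z{1+z}\Big)^i,\qquad\left\{{j\atop j-l}\right\}\le\frac{(j^2/2)^l}{l!}.$$
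With $\omega=n|z|/(1-|z|)$, it follows that
$$|T_j-(nz)^j|\le\sum_{l=1}^j\frac{(j^2/2)^l}{l!}\omega^{j-l}+\frac{j^2}{2n}\omega^j+\frac jn\omega^{j+1}. \tag{22}$$
The last two terms come from replacing $n!/(n-j)!$ by $n^j$ and $(1+z)^{-j}$ by $1$.

For $1\le i\le n/25$ let $\vartheta=\sqrt{i/n}$. Then
$$(1-|z|)^{-2}\le\frac{(1+\vartheta)(1+|z|^2/\vartheta)}{(1-|z|^2)^2}\le(1+\vartheta)(1-|z|^2)^{-3/\vartheta}.$$
The beta integral gives
$$\|\omega^i\|^2\le i!\,n^i(1+\vartheta)^i(1-4\vartheta)^{-i-1}\le i!\,n^ie^{Cx_i}.$$
Inserting this in (22), with $\|1\|=1$ and $(j-l)!\le j!\,(e/j)^l$, proves (21).

To construct $P$, put $c_0=1/(6C_1)$. Choose $r\in[c_0\delta n,2c_0\delta n]$ at distance at least $K/4$ from $K,2K,\dots$. This is possible because either the left endpoint is at most $3K/4$, or the interval is longer than $3K/4$.

Let $Y=r^2/t$ and $D=\lfloor Y\rfloor$. Since $\delta^3n\ge C_0^3(M+\sqrt n)$, we can fix $C_0$ so that
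$$\delta D\ge40(M+\sqrt n). \tag{23}$$
Write $F=ph$, where $p(k)=\prod_{m=1}^M(1-\frac k{Km})$ and $h$ is entire. Let $P$ be $p$ times the Taylor polynomial of $h$ of degree $D$.

Then $P$ has the required values, and $P_j=F_j$ for $j\le D$. Its degree is at most $D+M\le2Y\le8c_0^2\delta^2n$. So (21) applies to all its terms, with $C_1x_j\le\delta j/2$.

For $D<j\le D+M$, Cauchy's estimate for $h$ on $|k|=r$ gives
$$|P_j|\le Qe^{Y/2}r^{-j}\prod_{m=1}^M\frac{Km+r}{|Km-r|}\le Qe^{Y/2}r^{-j}(8e)^M .$$
Here each numerator is at most $2KM$, and the $l$th smallest denominator is at least $lK/4$. In the same range of $j$,
$$e^Yj!/Y^j\le2^Me^YD!/Y^D\le2^Me^2\sqrt D .$$
Thus $|P_j|g_j\le CQ\,n^{1/4}31^M$.

Split the sum (20) at $j=D$. Orthogonality of the powers of $z$ gives $\|\sum_{j\le D}F_j(nz)^j\|\le Q$. Using (21), (23) and the Cauchy–Schwarz inequality,
$$\frac{\|A\|}Q\le1+C_1\Big(\sum_jx_j^2e^{-\delta j}\Big)^{1/2}+Cn^{9/4}31^Me^{-\delta D/2}\le1+C\delta .$$
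Equations (5) and (15) now give
$$\ln\mu_K(N)\ge\ln\Phi(q_n)-C\delta(1+n/K^2).$$
Together with (19), this proves (14).

*Consequences.* Equation (14) and the series preceding (15) give, as $K\to\infty$,
$$\mu_K(N)\to\prod_{l\ge1}\big(1-e^{-2l/\lambda}\big)\qquad\text{if }N/K^2\to\lambda\in(0,\infty), \tag{24}$$
$$\ln\mu_K(N)\sim-\frac{\pi^2N}{12K^2}\qquad\text{if }N/K^2\to\infty. \tag{25}$$
If $N/K^2\to0$, then $\mu_K(N)\to1$.

For every $K\ge2$ and every even $N$ we also have
$$ce^{-CN/K^2}\le\mu_K(N)\le Ce^{-cN/K^2}. \tag{26}$$
The lower bound follows from (14) and (15). For the upper bound, note that $\mu_K\le\mu_{lK}$ because the $lK$ directions include the original $K$. Fix a large absolute integer $l$. For $N\ge(lK)^2$, Eq. (14) and $-\ln\Phi(e^{-x})\ge1/x-1/2$ give $\ln\mu_{lK}(N)\le1-N/(2lK)^2$. For smaller $N$, the bound $\mu_K\le1$ suffices.

## 4. Conclusion

We have obtained limits on multi-directional squeezing that hold for all states and for both even and odd $K$. Squeezing along $K$ equally spaced directions is possible exactly when $N\ge2K$, the threshold found for fan-states in [3]. At that threshold, however, the best noise reduction decays exponentially in $K$, with base $[(1+\sqrt5)/2]^5$.

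Reducing the noise by any fixed fraction requires an order $N$ proportional to $K^2$, and such an order suffices. The crossover is described by the Euler product (24) and is attained asymptotically by the finite Fock superpositions (17). Beyond the crossover, the optimal noise ratio decays exponentially in $N/K^2$.

For two directions, the minimum uncertainty product is asymptotic to $2N(0.1273\ldots N)^N$, compared with $2(0.1839\ldots N)^N$ in the coherent state. The coherent state therefore misses the minimum product by a factor exponential in the order.

For fixed $K\ge3$ the decay exponent is determined here up to absolute constant factors, and to leading order as $K\to\infty$. Its exact value, the analogue of $\rho$ in (9), remains open.

## References

[1] C. K. Hong and L. Mandel, Phys. Rev. Lett. **54**, 323 (1985).

[2] R. Lynch, Phys. Rev. A **49**, 2800 (1994).

[3] Nguyen Ba An, *Multi-directional higher-order amplitude squeezing*, arXiv:quant-ph/0104031.

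[4] Nguyen Ba An and Truong Minh Duc, *Flower-like squeezing in the motion of a laser-driven trapped ion*, arXiv:quant-ph/0111150.

[5] S. Kechrimparis and S. Weigert, J. Phys. A **51**, 025303 (2018).

[6] R. Lynch and H. A. Mavromatis, J. Math. Phys. **31**, 1947 (1990).

[7] S. Zozor, M. Portesi, P. Sánchez-Moreno and J. S. Dehesa, Phys. Rev. A **83**, 052107 (2011).

[8] V. V. Dodonov, *Uncertainty relations: a small zoo of remarkable inequalities discovered since 1927*, arXiv:2603.07293, Sec. II D.

[9] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed. (Springer, 2001), Ch. IV.

[10] OpenAI, "Ten Advances" preprint (2026), Ch. 1, as described in [11].

[11] R. Edwin, *Fourier inequalities and sign uncertainty II*, arXiv:2611.08224.

[12] D. Bump and E. K.-S. Ng, Math. Z. **192**, 195 (1986).

[13] G. Szegő, *Ein Beitrag zur Theorie der Thetafunktionen*, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl., 242 (1926).
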